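\documentclass[number,sort&compress]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathsf{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of Sidorenko's theorem on generalized
Erd\H{o}s--Ginzburg--Ziv constants for $\Z_2^{\lowercase{d}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\s_{2m}(\Z_2^d)$ be the least $n$ such that
among any $n$ vectors of $\Z_2^d$, not necessarily distinct,
some $2m$ add up to zero.
Sidorenko determined this constant for all $d \leq 2m+1$.
We give a short self-contained proof of his theorem
by a single induction on $m$.
It also reproves a theorem of Enomoto, Frankl, Ito, and Nomura
on binary codes without a forbidden weight.
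\end{abstract}

\maketitle

\section{Introduction}

Consider a finite abelian group $G$
and a positive multiple $r$ of its exponent.
Every sufficiently long sequence over $G$ has $r$ terms whose sum is zero.
The least length that guarantees this is the
{\it generalized Erd\H{o}s--Ginzburg--Ziv constant} $\s_r(G)$.

Gao~\cite{Gao} conjectured a formula which, for $G=\Z_2^d$, reads
$\s_{2m}(\Z_2^d)=2m+d$ for $d<2m$.
Sidorenko~\cite{Sid} confirmed it and found the next two values:
$\s_{2m}(\Z_2^{2m})=4m+1$, while $\s_{2m}(\Z_2^{2m+1})$ equals
$4m+2$ for even $m$ and $4m+5$ for odd $m$.
His proof rests on the work of Enomoto, Frankl, Ito, and Nomura~\cite{EFIN}
and treats the four cases separately.
The theorem has since been applied in~\cite{Sid2,ZZ},
but we know of no other proof of it.

In this paper, we derive all four upper bounds from one reduction.
A zero-sum subsequence of length $2j<2m$ allows us to lower both $2m$ and $d$
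by $2j$, at the cost of $4j$ terms.
It then remains to find a short zero-sum subsequence,
which takes little more than averaging.
The proof uses only elementary linear algebra over $\F_2$
and relies on no cited result.

Section~\ref{sec:forbidden} reviews the earlier approach
through codes without a forbidden weight.
Section~\ref{sec:EGZ} sets up notation and verifies the known lower bounds.
The results are stated in Section~\ref{sec:summary}
and proved in Section~\ref{sec:proofs}.

\section{Codes without a forbidden weight}\label{sec:forbidden}

A {\it linear binary code} of length $n$ and {\it redundancy} $d$
is a subspace of codimension $d$ in $\F_2^n$.
The {\it weight} of a word is the number of its nonzero entries.
Such a code is the kernel of a $d \times n$ matrix,
and its words of weight $2m$ correspond to the sets of $2m$ columns
with zero sum.

Enomoto, Frankl, Ito, and Nomura~\cite{EFIN} proved that
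a linear binary code of length $4m$ and dimension greater than $2m$
has a word of weight $2m$.
Their tool is the {\it binormal form} of a matrix,
which displays disjoint pairs of columns whose differences form a basis.
By choosing one column from each pair, one can obtain any prescribed sum.

In~\cite{Sid}, the case $d<2m$ is deduced from Theorem~1.1 of~\cite{EFIN},
and the case $d=2m$ from the existence of the binormal form.
When $d=2m+1$, the binormal form has one pair too many,
and a closer study of its entries is needed.
This occupies Lemmas~6.5 and~6.6 of~\cite{Sid} for odd $m$,
and Lemmas~6.9--6.11 for even $m$.
The longest step is a structural lemma on digraphs
in which all out-degrees are odd.

We borrow from~\cite{EFIN} the idea of correcting a sum
by exchanges within pairs that have independent differences.
The new point is the choice of pairs.
We match the terms of a subsequence whose sum is already zero
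with terms outside it.
The differences need not span the whole group,
and what is left in the quotient is a smaller instance of the same problem.

\section{Generalized Erd\H{o}s--Ginzburg--Ziv constant}\label{sec:EGZ}

As in~\cite{Sid}, we abbreviate $\s_{2m}(\Z_2^d)$ to $\s_{2m}(d)$.
Here $m \geq 1$ and $d \geq 0$.
Given a sequence $x_1,\ldots,x_n$ over $\Z_2^d$ and a set of indices $X$,
put $\sigma(X)=\sum_{i\in X}x_i$.
We call $X$ a {\it zero-sum set} if $\sigma(X)=0$.
The symmetric difference of two zero-sum sets is a zero-sum set.

The three constructions below are those used in~\cite{Sid}.
Let $e_1,\ldots,e_d$ be the standard basis,
and take the sequence formed by $e_1,\ldots,e_d$ and $2m-1$ zeros.
Its zero-sum subsequences consist of zeros only, so
\begin{equation}\label{eq:lower1}
  \s_{2m}(d) \;\geq\; 2m+d \;.
\end{equation}
If $d \geq 2m$, append $e_1+\cdots+e_d$.
A zero-sum subsequence with a nonzero term must now contain
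all $d+1>2m$ nonzero terms. Hence,
\begin{equation}\label{eq:lower2}
  \s_{2m}(d) \;\geq\; 2m+d+1 \qquad \mbox{for } d \geq 2m \;.
\end{equation}

Finally, let $m$ be odd and
$A=\{0,\,e_1,\ldots,e_{2m},\,e_1+\cdots+e_{2m}\}\subseteq\Z_2^{2m}$.
Suppose that $2m$ distinct elements of $A\times\Z_2$ have zero sum.
Those $a\in A$ for which exactly one of $(a,0)$, $(a,1)$ is used
have zero sum, and their number is even and at most $2m$.
This number must be $0$, because a zero-sum subset of $A$
with a nonzero element has at least $2m+1$ elements.
So we have used $m$ complete pairs $\{(a,0),(a,1)\}$.
As $m$ is odd, the last coordinates add up to $1$, a contradiction.
Since $|A\times\Z_2|=4m+4$, we get
\begin{equation}\label{eq:lower3}
  \s_{2m}(2m+1) \;\geq\; 4m+5 \qquad \mbox{for odd } m \;.
\end{equation}

\section{Summary of results}\label{sec:summary}

For $m \geq 1$ and $0 \leq d \leq 2m+1$, define
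\begin{equation}\label{eq:f}
  f(m,d) \;=\;
  \begin{cases}
    2m+d, & \mbox{if } d<2m, \\
    4m+1, & \mbox{if } d=2m, \\
    4m+2, & \mbox{if } d=2m+1 \mbox{ and $m$ is even}, \\
    4m+5, & \mbox{if } d=2m+1 \mbox{ and $m$ is odd}.
  \end{cases}
\end{equation}
The main theorem combines Theorems~5.9, 5.10, 5.12, and~5.15 of~\cite{Sid}.

\begin{theorem}[Sidorenko]\label{th:main}
$\;\s_{2m}(d)=f(m,d)\;$ for all $m \geq 1$ and $0 \leq d \leq 2m+1$.
\end{theorem}

We obtain it from the following reduction, which holds in every dimension.

\begin{theorem}\label{th:reduction}
Let $1 \leq j<m$ and $n \geq 2m+d$.
Suppose that a sequence of length $n$ over $\Z_2^d$
has a zero-sum subsequence of length $2j$, but none of length $2m$.
Then $d \geq 2j$ and
\[
  n \;<\; \s_{2(m-j)}(d-2j) + 4j \;.
\]
\end{theorem}

A related step appears in Observation~5.17 of~\cite{Sid},
where deleting two equal terms lowers $m$ but keeps $d$.
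Theorem~\ref{th:reduction} preserves the difference $d-2m$,
which is why it fits formula~\eqref{eq:f}.

Applying Theorem~\ref{th:main} to the columns of a matrix
whose kernel is a given code, we get

\begin{corollary}
For $d \leq 2m+1$, a linear binary code of length at least $f(m,d)$
and redundancy at most $d$ has a word of weight $2m$.
\end{corollary}

The case $d=2m-1$ contains the theorem of~\cite{EFIN}
quoted in Section~\ref{sec:forbidden}.

\section{Proofs of theorems}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{th:reduction}]
Let $x_1,\ldots,x_n$ be the sequence,
and let $T$ be a zero-sum set of size $2j$.
Choose indices $a_1,\ldots,a_r\in T$ and $b_1,\ldots,b_r\notin T$,
all distinct, such that the vectors $x_{a_i}+x_{b_i}$
are linearly independent and $r \geq 0$ is as large as possible.
Let $V$ be the span of these vectors,
and let $R$ be the set of the other $n-2r$ indices.
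Clearly, $r \leq d$ and $r \leq 2j$.

We claim that
\begin{equation}\label{eq:claim}
  \sigma(U)+\sigma(T\cap R) \;\notin\; V
  \qquad \mbox{for every } U\subseteq R \mbox{ with } |U|=2m-r \;.
\end{equation}
Indeed, the set $U\cup\{a_1,\ldots,a_r\}$ has size $2m$.
Since $\sigma(T)=0$, its sum is $\sigma(U)+\sigma(T\cap R)$.
If this sum lay in $V$, it would equal $\sum_{i\in I}(x_{a_i}+x_{b_i})$
for some $I\subseteq\{1,\ldots,r\}$.
Replacing $a_i$ with $b_i$ for each $i\in I$
would then give a zero-sum set of size $2m$.

Suppose that $r<2j$.
Then $T\cap R$ is nonempty, and so is $R\setminus T$,
as $n \geq 2m+d>2j+r$.
By the maximality of $r$, we have $x_a+x_b\in V$
for all $a\in T\cap R$ and $b\in R\setminus T$.
Hence, all $x_i$ with $i\in R$ lie in one coset of $V$.
Since $n \geq 2m+r$, we can take $U\subseteq R$ of size $2m-r$.
Now $\sigma(U)+\sigma(T\cap R)$ is a sum of $(2m-r)+(2j-r)$
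vectors from that coset.
This number is even, so the sum lies in $V$, contrary to~\eqref{eq:claim}.

Therefore, $r=2j \leq d$ and $T\cap R=\emptyset$.
By~\eqref{eq:claim}, the images of the $n-4j$ terms $x_i$, $i\in R$,
in $\Z_2^d/V\cong\Z_2^{d-2j}$
contain no zero-sum subsequence of length $2m-2j$.
Thus, $n-4j<\s_{2(m-j)}(d-2j)$.
\end{proof}

To find short zero-sum sets, we use Plotkin's averaging
argument~\cite{Plotkin}.

\begin{lemma}\label{th:average}
Let $t \geq 1$, and let $X$ be a set of $d+1+t$ indices
of a sequence over $\Z_2^d$.
Then $X$ has $2^t-1$ nonempty zero-sum subsets of even size
whose sizes add up to $2^{t-1}\ell$ for some integer $\ell \leq |X|$.
\end{lemma}

\begin{proof}[\bf Proof]
The subsets of $X$ form a vector space over $\F_2$
under symmetric difference.
The map $Y\mapsto(\sigma(Y),\,|Y| \bmod 2)$ to $\F_2^{d+1}$ is linear,
so its kernel contains a subspace of dimension $t$.
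Each index of $X$ belongs either to none or to exactly $2^{t-1}$
of the members of this subspace.
Take the nonempty members, and let $\ell$ be the size of their union.
\end{proof}

\begin{lemma}\label{th:short}
Let $m \geq 2$ and $d \leq 2m+1$.
Any sequence of length at least $d+3$ over $\Z_2^d$
has a zero-sum set of size $2j$ with $1 \leq j \leq m$.
\end{lemma}

\begin{proof}[\bf Proof]
Lemma~\ref{th:average} with $t=2$ gives three nonempty zero-sum sets
of even size whose sizes add up to at most $2(d+3) \leq 4m+8<3(2m+2)$.
One of them has size at most $2m$.
\end{proof}

\begin{lemma}\label{th:short4}
Let $m \geq 2$ be even.
Any sequence of length at least $2m+6$ over $\Z_2^{2m+1}$
has a zero-sum set of size $2j$ with $j$ even and $2 \leq j \leq m$.
\end{lemma}

\begin{proof}[\bf Proof]
Assume the contrary.
In particular, there is no zero-sum set of size~$4$.

Let $X$ be any set of $2m+5$ indices.
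Lemma~\ref{th:average} with $t=3$ gives seven nonempty zero-sum subsets of $X$
of even size whose sizes add up to a multiple of~$4$.
These sizes cannot all be $2$ modulo $4$, so one of them is divisible by~$4$.
(This also follows from Olson's formula for the Davenport constant
of a $p$-group~\cite{Olson}.)
By our assumption, that size is $2m+4$.
Thus, every set of $2m+5$ indices contains a zero-sum set of size $2m+4$.

Fix a zero-sum set $T$ of size $2m+4$ and two distinct indices $y,z\notin T$.
For each $a\in T$, the set $(T\setminus\{a\})\cup\{y,z\}$
contains a zero-sum set $T'$ of size $2m+4$.
The symmetric difference of $T$ and $T'$ is $\{a,y\}$, or $\{a,z\}$,
or a set of size~$4$.
As it is a zero-sum set, the last case is excluded,
so $x_a=x_y$ or $x_a=x_z$.
Since $|T| \geq 8$, four of the terms $x_a$, $a\in T$, are equal.
They give a zero-sum set of size~$4$, a contradiction.
\end{proof}

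\begin{proof}[\bf Proof of Theorem~\ref{th:main}]
The bound $\s_{2m}(d) \geq f(m,d)$ is given
by~\eqref{eq:lower1}--\eqref{eq:lower3}.
We prove $\s_{2m}(d) \leq f(m,d)$ by induction on $m$.
For $m=1$ and $0 \leq d \leq 3$, we have $f(1,d)=2^d+1$,
and a sequence of this length has two equal terms.

Let $m \geq 2$, and suppose that a sequence of length $n=f(m,d)$ over $\Z_2^d$
has no zero-sum set of size $2m$.
As $n \geq 2m+d>d+3$, Lemma~\ref{th:short} provides
a zero-sum set of size $2j$ with $1 \leq j<m$.
If $d=2m+1$ and $m$ is even, then $n=4m+2 \geq 2m+6$,
and by Lemma~\ref{th:short4} we may take $j$ to be even.
Theorem~\ref{th:reduction} gives $0 \leq d-2j \leq 2(m-j)+1$
and, together with the induction hypothesis,
\[
  f(m,d) \;<\; f(m-j,\,d-2j)+4j \;.
\]
If the pairs $(m,d)$ and $(m-j,\,d-2j)$
fall under the same case of~\eqref{eq:f},
the two sides are equal, which is impossible.
They fall under different cases only when $d=2m+1$ and $j$ is odd.
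By the choice of $j$, this forces $m$ to be odd,
and the inequality reads $4m+5<4m+2$.
This contradiction completes the proof.
\end{proof}

\end{document}
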